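\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Reconstruction of Diffusions from a Single Noisy Observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what one scalar time series reveals about a diffusion on a compact manifold when the state is hidden and the measurements carry noise of unknown law. Products of time delayed samples cancel the noise, and we show that their averages determine an operator algebra which contains distance functions. On flat tori of every dimension, this solves the scenery reconstruction problem for Brownian motion with any constant drift, including zero drift: every bounded, almost everywhere continuous scenery is determined up to a Euclidean isometry. We then prove an analogue of Takens' theorem for reversible diffusions. For an explicit open and dense set of observables, one trajectory sampled at a fixed rate determines the manifold, the generator and the observable. With random sampling times, generic uniqueness holds for elliptic diffusions with arbitrary drift. Several examples show the limits of these results.
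\end{abstract}

\section{Introduction}

In many experiments the state of a system is out of reach, and all that is recorded is one noisy scalar signal. It is natural to ask how much of the system this signal determines. For deterministic dynamics the answer is the theorem of Takens \cite{Takens}, \cite{SYC}. For a generic system and observable, $2d+1$ time delays embed the $d$-dimensional state space, so the signal determines the dynamics up to a change of coordinates.

For random dynamics, time delays are not functions of the state, and this argument breaks down. The embedding theorem of \cite{Stark} covers randomly forced systems, but its reconstruction depends on the forcing sequence. Identification results for diffusions sampled at a fixed rate \cite{Nickl}, and for Markov chains under noise of unknown law \cite{GLL}, assume that every coordinate of the state is measured. A manifold can be recovered from wave or spectral data on its boundary or on an open set \cite{BK}, \cite{KKL}, \cite{HLOS}, but one must know where each measurement is made. To our knowledge, it has remained open whether one generic scalar signal determines a diffusion in dimension two or more.

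A closely related question has a long history in probability, where the observable is called a scenery and the state space is known \cite{BenKes}. Matzinger and Lember \cite{ML} showed that a random walk on a cycle can reconstruct every scenery if the Fourier coefficients of its step are distinct; see also \cite{FTY}. Gross \cite{Gross} carried this criterion to the $d$-dimensional torus and deduced that Brownian motion with a suitable drift reconstructs every scenery. The criterion fails for Brownian motion without drift, whose Fourier coefficients depend only on the length of the frequency. In one dimension this only confuses $k$ with $-k$. In higher dimensions the multiplicities are unbounded, and we know of no reconstruction theorem for this case.

Our starting point is an idea of Wanner and Mezi\'c \cite{WM}. They observed that the bias of Dynamic Mode Decomposition comes from multiplying a noisy sample by another sample with correlated noise. They removed it by pairing the observable with a time shifted copy of itself, which they call a dual observable. One trajectory of one observable then gives the stochastic Koopman operator on a finite dimensional invariant Krylov subspace. We apply the same device to products of arbitrarily many samples, and we replace the Krylov subspace by the algebra generated by the Koopman operator and the observable. No finite dimensional invariant subspace is needed.

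In this paper, we use this algebra to answer both questions. On flat tori we determine exactly which sceneries Brownian motion can tell apart, for every constant drift (Theorem \ref{th:torus}). On an unknown manifold we prove a Takens theorem for reversible diffusions sampled at a fixed rate (Theorem \ref{th:takens}), and for all elliptic diffusions sampled at random times (Theorem \ref{th:drift}). Two further ideas are borrowed. The use of the wave equation to pass from a set to its neighborhoods comes from the boundary control method, and in particular from Belishev's operator theoretic form of it \cite{Belishev}. The fact that quadratic variation reveals additional functions of the state is known in nonlinear filtering \cite{CKX}.

We begin by fixing the class of systems and removing the noise. Next we show that two systems with the same signal have a common metric quotient. We then identify this quotient, first on flat tori and then for generic observables. We close with arbitrary drifts and with examples.

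\section{Preliminaries}

All manifolds are smooth, compact, connected, without boundary, and of positive dimension. The sampling time $\tau>0$ is fixed.

\subsection{Systems and Koopman Operators}

\begin{definition}
A \emph{system} is a tuple $S=(M,g,\mu,\sigma,f)$. Here $(M,g)$ is a Riemannian manifold, $\mu$ is a probability measure with smooth positive density $\varrho$, and $\sigma$ is an isometry which preserves $\mu$. The \emph{observable}, or \emph{scenery}, $f:M\to\R$ is bounded and continuous almost everywhere.
\end{definition}

Let $L=\varrho^{-1}\operatorname{div}(\varrho\nabla)$. A trajectory of $S$ is a stationary Markov chain $(x_n)$ with marginal law $\mu$, in which each step runs the diffusion generated by $L$ for time $\tau$ and then applies $\sigma$. Its stochastic Koopman operator on $L^2(\mu)$ is
\[
\K=e^{\tau L}U,\qquad U\phi=\phi\circ\sigma .
\]
The unitary $U$ commutes with $L$. Hence $\K$ is compact, normal and injective, and $|\K|=e^{\tau L}$.

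\begin{remark}
With $\sigma$ the identity, this class contains every reversible diffusion with a smooth elliptic generator. On a flat torus with uniform $\mu$ and $\sigma(x)=x+\beta$, it gives Brownian motion with drift $\beta/\tau$. The observable may be any continuous function, or the indicator of any set whose boundary has measure zero.
\end{remark}

We write $f$ also for the operator of multiplication by $f$. For a list of lags $w=(n_1,\dots,n_k)$ with $k\ge0$, put $s_0=0$ and $s_i=n_1+\dots+n_i$. The corresponding \emph{delay moment} is
\[
c(w)=\E\prod_{i=0}^k f(x_{s_i})=\langle 1,f\K^{n_1}f\cdots\K^{n_k}f\rangle .
\]

\begin{definition}
Two systems are \emph{equivalent} if their sequences $(f(x_n))$ have the same law.
\end{definition}

Since $f$ is bounded, equivalence means that the delay moments agree for all lags $n_i\ge0$.

\subsection{Noisy Observables}

\begin{definition}
A real sequence $(y_n)$ is a \emph{noisy observation} of $S$ with memory $m\ge1$ if $(x_n,y_n)$ is stationary and ergodic, and the following hold conditionally on the trajectory $x$:
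\begin{enumerate}
\item $\E(y_n\mid x)=f(x_n)$, and $\E(|y_n|\mid x)$ is bounded by a constant;
\item samples at times which are pairwise at least $m$ apart are independent.
\end{enumerate}
\end{definition}

For example, $y_n$ may be $f(x_n)$ plus a finite moving average of centered i.i.d. variables independent of $x$. It may also be a single bit, equal to $1$ with probability $f(x_n)$. In both cases ergodicity holds because the chain is mixing. The law of the noise is never assumed known.

\subsection{Submetries}

\begin{definition}
A map $\pi$ from $M$ onto a metric space $(Q,d_Q)$ is a \emph{submetry} if
\begin{equation}\label{eq:submetry}
\dist(x,\pi^{-1}(q))=d_Q(\pi(x),q)\qquad\text{for all }x\in M,\ q\in Q.
\end{equation}
\end{definition}

A submetry maps each closed ball onto the closed ball of the same radius. Riemannian submersions and quotients by compact groups of isometries are examples; see \cite{KL} for the general theory. If $\phi=\bar\phi\circ\pi$ is $C^1$ near $x$, the property of balls gives
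\begin{equation}\label{eq:slope}
|\nabla\phi(x)|=\lim_{r\to0}\frac1r\Big(\sup_{d_Q(q,\pi(x))\le r}\bar\phi(q)-\bar\phi(\pi(x))\Big).
\end{equation}
The right side depends only on $\bar\phi$ and $\pi(x)$. By polarization, inner products of gradients of such functions are also computed in $Q$.

\section{Removing the Noise with Time Delays}

Averages of powers $y_n^j$ are biased by the noise. As in \cite{WM}, the bias disappears when the factors are taken at separated times, so that each acts as a dual observable for the others. Define
\[
\hat c_N(w)=\frac1N\sum_{n=0}^{N-1}\prod_{i=0}^k y_{n+s_i}.
\]

\begin{proposition}\label{pr:average}
If $(y_n)$ has memory $m$ and all lags in $w$ are at least $m$, then $\hat c_N(w)\to c(w)$ almost surely.
\end{proposition}

\begin{proof}
Given $x$, the factors are independent with bounded absolute means. The product is therefore integrable, and its conditional mean is $\prod_i f(x_{n+s_i})$. Apply the ergodic theorem.
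\end{proof}

We have given up all the short lags. The next result shows that nothing was lost, and that we also gain the adjoint of $\K$ and all functions of $L$. For two systems $S$ and $S'$, let $\N$ be the von Neumann algebra on $L^2(\mu)\oplus L^2(\mu')$ generated by $f\oplus f'$ and $\K\oplus\K'$. Its elements have the form $T\oplus T'$. By the polar decomposition it contains $U\oplus U'$ and every bounded function of $L\oplus L'$.

\begin{proposition}\label{pr:algebra}
Suppose that for some $m$ we have $c(w)=c'(w)$ whenever all lags in $w$ are at least $m$. Then
\begin{equation}\label{eq:state}
\langle 1,T1\rangle=\langle 1,T'1\rangle\qquad\text{for all }T\oplus T'\in\N.
\end{equation}
In particular, $S$ and $S'$ are equivalent.
\end{proposition}

\begin{proof}
Let $u,v\in L^2(\mu)$ and $u',v'\in L^2(\mu')$. By the spectral theorem,
\[
\langle u,\K^nv\rangle-\langle u',\K'^nv'\rangle=\sum_z a_zz^n,\qquad \sum_z|a_z|<\infty,
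\]
where $z$ runs over the distinct eigenvalues of $\K\oplus\K'$. These are nonzero and accumulate only at $0$. Suppose the sum vanishes for all $n\ge m$. Then the meromorphic function $\zeta\mapsto\sum_z a_zz^m/(1-\zeta z)$ has zero Taylor series at the origin. Its residues vanish, so every $a_z$ is zero. Hence
\[
\langle u,\chi(\K)v\rangle=\langle u',\chi(\K')v'\rangle
\]
for every bounded function $\chi$.

Applying this to one lag at a time shows that $\langle1,f\chi_1(\K)f\cdots\chi_k(\K)f\rangle$ is the same for both systems, for all bounded $\chi_i$. The choice $\chi_i=1$ allows powers of $f$. Since $\K1=\K^*1=1$, a factor $\chi(\K)$ at either end only contributes the scalar $\chi(1)$. Thus (\ref{eq:state}) holds on a unital $*$-algebra which is weakly dense in $\N$. Both sides of (\ref{eq:state}) are weakly continuous.
\end{proof}

Consequently, noisy observations of inequivalent systems have mutually singular laws, whatever the two noise laws and memories are. A single trajectory almost surely determines the equivalence class of its system. When a family of candidates and a bound on the memory are available, the class can be estimated as follows.

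\medskip
\noindent\rule{\textwidth}{0.5pt}\\
Algorithm 1: Noise Resistant Moment Matching\\
\noindent\rule{\textwidth}{0.5pt}\\
Let $\mathcal S$ be a family of systems, and let $w_1,w_2,\dots$ enumerate the lists whose lags are all at least $m$.\\
1: Compute $\hat c_N(w_j)$ for $j\le N$.\\
2: Return a system $\hat S_N\in\mathcal S$ which minimizes
\[
\sum_{j\le N}2^{-j}\min\{1,|c_{\hat S_N}(w_j)-\hat c_N(w_j)|\}.
\]
\noindent\rule{\textwidth}{0.5pt}

\begin{corollary}
Let $\mathcal S$ be a compact metric space of systems on which each delay moment is continuous. If $(y_n)$ is a noisy observation of $S\in\mathcal S$ with memory $m$, then almost surely every limit point of $\hat S_N$ is equivalent to $S$.
\end{corollary}

\begin{proof}
By Proposition \ref{pr:average}, the sum in step 2 tends to zero at $S$, and hence also at $\hat S_N$. Every limit point therefore has the same moments $c(w_j)$ as $S$. Apply Proposition \ref{pr:algebra}.
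\end{proof}

It remains to understand what equivalence means geometrically.

\section{The Common Quotient of Equivalent Systems}

Let $S$ and $S'$ be equivalent, and let $Z$ be the disjoint union of $M$ and $M'$. We regard $f$ and $f'$ as one function $f$ on $Z$, and similarly for $\sigma$, $U$ and $L$. Distances are measured within $M$ or within $M'$.

\begin{definition}
A bounded function on $Z$ is \emph{matched} if its multiplication operator belongs to $\N$. A set is matched if its indicator is. We write $\mathcal C$ for the algebra of real continuous matched functions.
\end{definition}

Uniform limits and bounded Borel functions of matched functions are matched. By (\ref{eq:state}), a real matched function has the same distribution under $\mu$ and $\mu'$. In particular, a nonempty open matched set meets both $M$ and $M'$.

At this point the only matched functions we know are functions of $f$. We obtain more from the wave equation. We use finite speed of propagation and Tataru's unique continuation theorem in the following form (\cite{Tataru}; see also \cite{KKL}). If a smooth solution of $\partial_t^2v=Lv$ on $\R\times M$ vanishes on $(-s,s)\times A$, where $A$ is open, then $v(0,x)=0$ whenever $\dist(x,A)<s$.

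\begin{lemma}\label{le:distance}
If $A\subset Z$ is a nonempty open matched set, then $\dist(\cdot,A)\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $C_t=\cos(t\sqrt{-L})$. We claim that for $u\in L^2(Z)$ and $s>0$,
\begin{equation}\label{eq:kernel}
1_AC_tu=0\ \text{ for all }|t|<s\quad\Longleftrightarrow\quad u=0\ \text{ a.e. on }\{\dist(\cdot,A)<s\}.
\end{equation}
The implication from right to left is finite speed of propagation. For the other one, take an even smooth function $\zeta$ with integral one and support in $(-1,1)$, and put $u_\epsilon=\int\zeta(r)C_{\epsilon r}u\,dr$. This function is smooth, and
\[
C_tu_\epsilon=\int\zeta(r)C_{t+\epsilon r}u\,dr
\]
vanishes on $A$ for $|t|<s-\epsilon$. By Tataru's theorem, $u_\epsilon=0$ on $\{\dist(\cdot,A)<s-\epsilon\}$. Letting $\epsilon\to0$ proves (\ref{eq:kernel}).

The operators $1_AC_t$ belong to $\N$, so the projection onto their common kernel for $|t|<s$ belongs to $\N$. By (\ref{eq:kernel}), this projection is the indicator of $\{\dist(\cdot,A)\ge s\}$. The distance function is a uniform limit of linear combinations of these indicators.
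\end{proof}

\begin{theorem}\label{th:quotient}
Let $S$ and $S'$ be equivalent. There are a compact metric space $Q$ and a map $\pi:Z\to Q$, whose restrictions to $M$ and to $M'$ are submetries onto $Q$, with the following properties.
\begin{enumerate}
\item $\mathcal C=\{\bar\phi\circ\pi:\bar\phi\in C(Q)\}$. In particular, $\pi$ sends $\mu$ and $\mu'$ to the same measure.
\item If $\pi(x)=\pi(y)$, then $\pi(\sigma x)=\pi(\sigma y)$.
\item There is a Borel function $\bar f$ on $Q$ such that $f=\bar f\circ\pi$ at every continuity point of $f$ in $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify two points of $Z$ if all functions in $\mathcal C$ agree at them. Let $Q$ be the set of classes and $\pi$ the quotient map.

Fix a class $F$, a point $x\in F$, and a dense sequence $(\phi_j)$ in the unit ball of $\mathcal C$. The function $\phi_F=\sum_j2^{-j}(\phi_j-\phi_j(x))^2$ lies in $\mathcal C$ and vanishes exactly on $F$. Each set $A_\epsilon=\{\phi_F<\epsilon\}$ is nonempty, open and matched, so it meets both manifolds. By compactness $F$ meets both manifolds, and $\dist(\cdot,A_\epsilon)\to\dist(\cdot,F)$ uniformly as $\epsilon\to0$. Lemma \ref{le:distance} gives $\dist(\cdot,F)\in\mathcal C$.

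It follows that $\dist(\cdot,F)$ is constant on every class $G$. Call its value $d_Q(G,F)$. This number is the distance between the compact sets $F\cap M$ and $G\cap M$, so it is symmetric, and positive when $F\ne G$. Moving from a point of one class to a nearest point of the next gives the triangle inequality. Thus $d_Q$ is a metric, and (\ref{eq:submetry}) holds on both manifolds.

The functions in $\mathcal C$ descend to a closed unital subalgebra of $C(Q)$ which separates points. Property 1 follows from the Stone--Weierstrass theorem. Property 2 holds because the operator $U\phi U^*$ is multiplication by $\phi\circ\sigma$, so $\mathcal C$ is preserved by composition with $\sigma$.

For property 3, let $O_a$ be the interior of $\{f>a\}$. It differs from $\{f>a\}$ only at discontinuity points, so it is matched. By Lemma \ref{le:distance}, its closure is $\pi^{-1}(B_a)$ for a closed, possibly empty, set $B_a\subset Q$. Put $\bar f(q)=\sup\{a:q\in B_a\}$. This function is bounded and upper semicontinuous. A continuity point $x$ lies in $O_a$ when $f(x)>a$, and outside its closure when $f(x)<a$. Hence $\bar f(\pi(x))=f(x)$.
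\end{proof}

Theorem \ref{th:quotient} places no genericity condition on $f$. It says that two systems can produce the same signal only if both observables come from one function on a common metric quotient. The next two sections determine this quotient.

\section{Reconstruction on Flat Tori}

In this section $M=\R^d/\Lambda$ and $M'=\R^d/\Lambda'$ are flat tori with uniform measures. The lattices may differ, and $\sigma,\sigma'$ are translations by $\beta,\beta'\in\R^d$. We view functions on the tori as periodic functions on $\R^d$. A \emph{period} of $f$ is a vector $v$ such that $f(\cdot+v)=f$ almost everywhere.

\begin{theorem}\label{th:torus}
The systems $S$ and $S'$ are equivalent if and only if there is an isometry $\iota(x)=Ox+a$ of $\R^d$ such that $f=f'\circ\iota$ almost everywhere and $\beta'-O\beta$ is a period of $f'$.
\end{theorem}

The proof uses two lemmas. The first shows that straight lines which start in the same fiber of $\pi$, in corresponding directions, pass through the same fibers forever.

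\begin{lemma}\label{le:lines}
Let $S$ and $S'$ be equivalent, and let $h\in\mathcal C$ be $C^1$. If $x,y\in Z$ and $\pi(x)=\pi(y)$, then $\pi(x+\nabla h(x))=\pi(y+\nabla h(y))$.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal C$, the operator
\[
W_\epsilon=e^{-ih/\epsilon}\,e^{-i\epsilon\Delta/2}\,\phi\,e^{i\epsilon\Delta/2}\,e^{ih/\epsilon}
\]
belongs to $\N$. We compute its limit on each torus separately. If $\phi$ is replaced by a character $e^{ik\cdot x}$, then
\[
W_\epsilon u(x)=e^{ik\cdot x+i\epsilon|k|^2/2}\,e^{i(h(x+\epsilon k)-h(x))/\epsilon}\,u(x+\epsilon k),
\]
which converges in $L^2$ to $e^{ik\cdot(x+\nabla h(x))}u(x)$ as $\epsilon\to0$. The operator $W_\epsilon$ is linear in $\phi$ and has norm at most $\|\phi\|_\infty$. Approximating $\phi$ uniformly by trigonometric polynomials, we find that $W_\epsilon$ converges strongly to multiplication by $\phi(x+\nabla h(x))$. This function is therefore in $\mathcal C$ for every $\phi\in\mathcal C$, which proves the lemma.
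\end{proof}

The second lemma uses periodicity to show that the fibers are flat and parallel. Related rigidity results for equidistant foliations of Euclidean space appear in \cite{Boltner}. We give a direct proof of the statement we need.

\begin{lemma}\label{le:flat}
Let $\mathcal A$ be a real vector space of $\Lambda$-periodic functions on $\R^d$ with Lipschitz gradients. Write $x\sim y$ if all functions in $\mathcal A$ agree at $x$ and $y$. Suppose that $x\sim y$ implies $x+\nabla h(x)\sim y+\nabla h(y)$ for every $h\in\mathcal A$. Let $V_x=\{\nabla h(x):h\in\mathcal A\}$, and choose $x$ so that $\dim V_x$ is maximal. Then every function in $\mathcal A$ is invariant under all translations by $V_x^\perp$.
\end{lemma}

\begin{proof}
Choose $h_1,\dots,h_\ell\in\mathcal A$ whose gradients at $x$ form a basis of $V_x$. By maximality, their gradients form a basis of $V_y$ for all $y$ near $x$. Near $x$, their common level set through $x$ is a connected $C^1$ submanifold $\Sigma$ with tangent spaces $V_y^\perp$. Every function in $\mathcal A$ is constant on $\Sigma$.

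We first show that the gradients are also constant on $\Sigma$. Let $\gamma(s)$ be a $C^1$ curve in $\Sigma$, let $h\in\mathcal A$, and put $\xi(s)=\nabla h(\gamma(s))$. This is a Lipschitz curve. For every real $t$, the hypothesis applied to $th$ shows that $h(\gamma(s)+t\xi(s))$ does not depend on $s$. Wherever $\xi$ is differentiable, we get
\begin{equation}\label{eq:jacobi}
\langle\nabla h(\gamma+t\xi),\gamma'+t\xi'\rangle=0\qquad\text{for all }t\in\R.
\end{equation}

Call a subspace rational if it is spanned by vectors of $\Lambda$, and let $R(v)$ be the smallest rational subspace containing $v$. By Kronecker's theorem, every half line $\{y+tv:t>t_0\}$ is dense in $y+R(v)$ modulo $\Lambda$. Dividing (\ref{eq:jacobi}) by $t$ and letting $t\to\infty$, we conclude that
\begin{equation}\label{eq:recurrence}
\langle\nabla h,\xi'\rangle=0\qquad\text{on }\gamma+R(\xi).
\end{equation}

For any fixed subspace $E$, we have $\xi'(s)\in E$ for almost every $s$ such that $\xi(s)\in E$. There are only countably many rational subspaces. Hence, for almost every $s$, this implication holds simultaneously for all rational subspaces and their orthogonal complements. Fix such an $s$. Then $\xi'\in R(\xi)$, so (\ref{eq:recurrence}) shows that $h$ is constant on the line $\gamma+\R\xi'$. By density, $h$ is constant on $\gamma+R(\xi')$. This gives $\xi=\nabla h(\gamma)\in R(\xi')^\perp$, and therefore $\xi'\in R(\xi')^\perp$. Since $\xi'\in R(\xi')$, we get $\xi'=0$. Thus $\nabla h$ is constant on $\Sigma$.

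It follows that $\Sigma$ has constant tangent space and is an open piece of the plane $x+V_x^\perp$. Consider the points of this plane at which every function in $\mathcal A$ has the same value and gradient as at $x$. They form a closed set. The argument above applies at each of them, so the set is also open, and it is the whole plane.

Finally, let $v=\nabla h(x)\in V_x$ and $u\in V_x^\perp$. We have $x+u\sim x$ and $\nabla h(x+u)=v$. The hypothesis gives $x+v+u\sim x+v$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:torus}]
Suppose that the systems are equivalent, and let $\mathcal A$ consist of the functions in $\mathcal C$ with Lipschitz gradients. We first check that $\mathcal A$ is dense in $\mathcal C$. For $\phi=\bar\phi\circ\pi\in\mathcal C$, equation (\ref{eq:submetry}) gives
\[
\phi_\lambda(x):=\inf_y\Big(\phi(y)+\frac{|x-y|^2}{2\lambda}\Big)=\inf_{q\in Q}\Big(\bar\phi(q)+\frac{d_Q(\pi(x),q)^2}{2\lambda}\Big).
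\]
Thus $\phi_\lambda\in\mathcal C$, and likewise $\phi^\lambda:=-(-\phi)_\lambda\in\mathcal C$. By the theorem of Lasry and Lions \cite{LL}, the function $(\phi_\lambda)^{\lambda/2}$ has a Lipschitz gradient and converges uniformly to $\phi$ as $\lambda\to0$. Hence $\mathcal A$ separates the fibers of $\pi$. By Lemma \ref{le:lines}, its restriction to either torus satisfies the hypothesis of Lemma \ref{le:flat}.

If $x\in M$ and $x'\in M'$ satisfy $\pi(x)=\pi(x')$, then (\ref{eq:slope}) shows that $\nabla h(x)\mapsto\nabla h(x')$ is a well defined linear isometry from $V_x$ onto $V_{x'}$. Every fiber meets both tori, so we can choose such a pair with both dimensions maximal. Extend the isometry to an orthogonal map $O$ of $\R^d$. Lemma \ref{le:lines} gives
\[
\pi(x+v)=\pi(x'+Ov)
\]
for $v\in V_x$, and Lemma \ref{le:flat} extends this to every $v\in\R^d$.

Put $\iota(y)=x'+O(y-x)$, so that $\pi(y)=\pi(\iota y)$. Property 3 of Theorem \ref{th:quotient} gives $f=f'\circ\iota$ almost everywhere. Property 2 gives
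\[
\pi(\iota y+\beta')=\pi(y+\beta)=\pi(\iota y+O\beta)
\]
for all $y$, so $\beta'-O\beta$ is a period of $f'$.

For the converse, let $B$ be a standard Brownian motion in $\R^d$. The moment $c(w)$ is the mean value of the periodic function
\[
x\mapsto\E\prod_i f\big(x+s_i\beta+\sqrt2B_{s_i\tau}\big).
\]
Since $OB$ is again a standard Brownian motion, this function is almost everywhere the corresponding function for $S'$ composed with $\iota$. The mean value is the limit of averages over large balls, and composition with $\iota$ does not change it.
\end{proof}

\begin{corollary}\label{co:drum}
Brownian motion without drift on $\R^d/\Lambda$ determines every bounded, almost everywhere continuous scenery up to null sets and an isometry of $\R^d$, from one noisy observation. If the scenery has no periods outside $\Lambda$, it is determined up to null sets and an isometry of the torus.
\end{corollary}

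\begin{proof}
The first statement combines Propositions \ref{pr:average} and \ref{pr:algebra} with Theorem \ref{th:torus}. For the second, the periods of $f'$ form the lattice $O\Lambda$, which contains $\Lambda$ and has the same covolume. Hence $O\Lambda=\Lambda$.
\end{proof}

For instance, the isospectral drums of \cite{GWW} are distinguished when they are placed in a large square torus. This remains true if each reading is flipped independently with an unknown probability below $1/2$, since the conditional mean of the reading is again a scenery with two values.

\section{Reconstruction of an Unknown Manifold}

We now let the manifold, its dimension and the diffusion all be unknown. A condition on the observable near its maximum will force the quotient to be the whole manifold.

\begin{definition}\label{de:regular}
A smooth function $f$ on a $d$-dimensional Riemannian manifold is \emph{regular} if it has a unique maximum point $p$, its Hessian at $p$ has distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_d$ with unit eigenvectors $e_1,\dots,e_d$, and
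\[
\kappa_i:=\frac{d^3}{dt^3}\Big|_{t=0}f(\exp_p te_i)\neq0\qquad\text{for every }i.
\]
\end{definition}

Regular functions form an open and dense subset of $C^\infty(M)$. Openness holds because a unique nondegenerate maximum, and simple eigenvalues and their eigenvectors, vary continuously. For density, choose a maximum point $p$ of a given function. Subtract a small nonnegative function vanishing only at $p$, chosen so that the Hessian becomes nondegenerate with distinct eigenvalues. Then add a small cubic polynomial in normal coordinates, multiplied by a cutoff. A regular function may be supported in an arbitrarily small ball.

\begin{theorem}\label{th:takens}
Let $S$ be a system with a regular observable, and let $S'$ be any equivalent system. Then there is a smooth Riemannian submersion $\psi$ from $M'$ onto $M$ such that
\[
\psi_*\mu'=\mu,\qquad\psi\circ\sigma'=\sigma\circ\psi,\qquad f'=f\circ\psi\ \text{ a.e.},
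\]
and $L'(\phi\circ\psi)=(L\phi)\circ\psi$ for all smooth $\phi$. If $f'$ is continuous with a unique maximum point, in particular if it is regular, then $\psi$ is an isometry.
\end{theorem}

Thus any other explanation of the signal consists of the true system together with variables that the signal does not see. Such variables can always be added, for example by taking a product.

\begin{proof}
Take $\pi$ from Theorem \ref{th:quotient}. Call $z\in M$ \emph{fixed} if no other point of $M$ has the same image. If $z$ is fixed, then $\dist(\cdot,z)$ is constant on the fibers of $\pi$ in $M$. The continuous function $f$ is also constant on these fibers. Hence its maximum point $p$ is fixed, and $\rho=\dist(\cdot,p)$ is constant on fibers.

We next find more fixed points. For unit vectors $v\in T_pM$, the function
\[
f_r(v)=r^{-2}\big(f(\exp_prv)-f(p)\big)
\]
extends smoothly to $r=0$, where it equals $\frac12\operatorname{Hess}f(v,v)$. The critical points of $f_0$ on the unit sphere are the vectors $\pm e_i$, and they are nondegenerate. For small $r>0$, the function $f_r$ therefore has exactly $2d$ critical points $v_i^\pm=\pm e_i+O(r)$. The critical values are
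\[
\tfrac12\lambda_i\pm\tfrac16r\kappa_i+O(r^2),
\]
and they are distinct when $r$ is small. Fix such an $r$ below the injectivity radius.

A point of the sphere $\{\rho=r\}$ is critical for the restriction of $f$ exactly when
\[
\langle\nabla f,\nabla\rho\rangle^2=|\nabla f|^2.
\]
By (\ref{eq:slope}), this condition is constant on fibers. Since the critical values are distinct, each point $z_i=\exp_p(rv_i^+)$ is fixed.

The functions $\dist(\cdot,z_i)$ are smooth near $p$, and their gradients $-v_i^+$ at $p$ are independent. They form a coordinate system on a small ball $D$ centered at $p$. This ball is a union of fibers, so all of its points are fixed. Now let $x,y\in M$ satisfy $\pi(x)=\pi(y)$. Then $\dist(x,\cdot)=\dist(y,\cdot)$ on $D$. Choose $z\in D$ distinct from $x$ and $y$ and outside their cut loci, which have measure zero. The two functions have the same value $s$ and the same gradient $v$ at $z$, so $x=\exp_z(-sv)=y$. Hence $\pi|_M$ is injective, and it is an isometry onto $Q$.

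Put $\psi=(\pi|_M)^{-1}\circ\pi|_{M'}$. This is a submetry, and Theorem \ref{th:quotient} gives the three displayed identities. It also shows that $\phi$ on $M$ and $\phi\circ\psi$ on $M'$ form a matched function for every continuous $\phi$. Let $u=e^{tL}\phi$ with $t>0$. Then $T\oplus T'\in\N$, where
\[
T=e^{tL}\circ\phi-u,\qquad T'=e^{tL'}\circ(\phi\circ\psi)-u\circ\psi,
\]
and functions act by multiplication. We have $T1=0$. Applying (\ref{eq:state}) to $T^*T\oplus T'^*T'$ gives $T'1=0$, that is,
\begin{equation}\label{eq:intertwine}
e^{tL'}(\phi\circ\psi)=(e^{tL}\phi)\circ\psi .
\end{equation}

Choose a smooth embedding of $M$ in Euclidean space and apply $e^{tL}$ to its coordinates. For small $t$ the result is still an embedding, and by (\ref{eq:intertwine}) its composition with $\psi$ is smooth. Hence $\psi$ is smooth. Since $\psi$ maps balls onto balls, its differential maps unit balls onto unit balls, so $\psi$ is a Riemannian submersion. Differentiating (\ref{eq:intertwine}) at $t=0$ gives the identity for the generators.

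Finally, if $f'$ is continuous with a unique maximum point, then $\psi^{-1}(p)$ is a single point. The submersion $\psi$ is then a covering with one sheet.
\end{proof}

\section{Diffusions with Arbitrary Drift}

The preceding arguments use the normality of $\K$. For a general drift we can do without it, provided that the samples are taken at random times. Random sampling is a familiar way to avoid aliasing \cite{DG}.

Let $X$ be the stationary diffusion on $(M,g)$ with generator $\Delta_g+b$, where $b$ is any smooth vector field, and let $f$ be smooth. Let $0=t_0<t_1<\cdots$ have i.i.d. exponential gaps, independent of $X$. We record the pairs $(t_j,y_j)$. Given $X$ and the times, the $y_j$ are assumed independent, with means $f(X_{t_j})$ and uniformly bounded absolute means. Define
\[
F_0=f,\qquad F_{k+1}=\langle\nabla f,\nabla F_k\rangle,\qquad \Phi_n=(F_0,\dots,F_n).
\]

\begin{theorem}\label{th:drift}
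On every Riemannian manifold of dimension $d$, the map $\Phi_{2d}$ is injective for a residual set of $f\in C^\infty(M)$. Suppose that $(M,g,b,f)$ and $(M',g',b',f')$ both have this property, each in its own dimension, and that their records have the same law. Then there is a diffeomorphism from $M'$ to $M$ which carries $(g',b',f')$ to $(g,b,f)$.
\end{theorem}

\begin{proof}
The value $F_k(x)$ depends only on the $k$-jet of $f$ at $x$. We have $F_1=|\nabla f|^2$, and by induction, in local coordinates,
\[
F_k=2D^kf(\nabla f,\dots,\nabla f)+(\text{a function of the $(k-1)$-jet}),\qquad k\ge2.
\]
This triangular form shows that $\Phi_{2d}(x)$ is a submersion on the space of $2d$-jets at $x$ with $df(x)\ne0$. Among pairs of jets at distinct points $x,y$, the conditions
\[
df(x)\neq0,\qquad\Phi_{2d}(x)=\Phi_{2d}(y)
\]
therefore define a submanifold of codimension $2d+1$. So do the conditions $df(x)=0$, $df(y)=0$, $f(x)=f(y)$. The pairs $(x,y)$ form a manifold of dimension $2d$. By the multijet transversality theorem (\cite{GG}, Chapter II), a residual set of functions avoids both submanifolds. If $df(x)=0$ and $F_1(x)=F_1(y)$, then $df(y)=0$, so these two cases cover every failure of injectivity.

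For the second statement, the noise cancels as in Proposition \ref{pr:average}:
\[
\E(y_0\cdots y_k\mid t_1,\dots,t_k)=\E\big(f(X_{t_0})\cdots f(X_{t_k})\mid t_1,\dots,t_k\big).
\]
The law of the record thus determines the mixed moments of $f(X_t)$ at almost all tuples of times. By continuity it determines them at all tuples, including those with repeated times. Hence it determines the law of the bounded continuous process $f(X_t)$.

By It\^o's formula, the quadratic covariations satisfy
\[
[f(X),F_k(X)]_t=2\int_0^tF_{k+1}(X_s)\,ds.
\]
A covariation is a limit in probability of sums of products of increments. By induction, the processes $\Phi_n(X)$ and $\Phi_n'(X')$ have the same law for every $n$.

Take $n$ so large that both maps are injective. The stationary measures have full support, so the two maps have the same image. Then $\psi=\Phi_n^{-1}\circ\Phi_n'$ is a homeomorphism, $f'=f\circ\psi$, and $\psi(X')$ has the law of $X$. It follows that $\psi$ conjugates the two transition semigroups. The argument after (\ref{eq:intertwine}) shows that $\psi$ and $\psi^{-1}$ are smooth and conjugate the generators. The generator determines $g$ and $b$.
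\end{proof}

When the sequence of gaps and samples is ergodic, its law is determined by one record. The number $2d+1$ is the same as in Takens' theorem, with iterated quadratic variations in place of time delays.

\section{Examples}

The following examples are exact computations which illustrate the scope of the theorems.

\subsection{Stripes on the Square Torus}

Let $u$ be a nonconstant continuous function with period one. On $\R^2/\Z^2$, consider the sceneries
\[
f(x)=u(5x_1),\qquad f'(x)=u(3x_1+4x_2).
\]
They differ by a rotation of the plane, so Brownian motion without drift cannot distinguish them. The linear part of an isometry of this torus is a signed permutation, so no such isometry relates them. The isometries of $\R^d$ in Corollary \ref{co:drum} are therefore needed. Similarly, adding a lattice vector to $\beta$ changes the drift without changing the sampled chain. A fixed sampling rate cannot determine the drift in the generality of Theorem \ref{th:drift}.

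\subsection{One Bit on an Unknown Manifold}

Let $v_1,\dots,v_d\in T_{p_0}M$ be independent vectors shorter than the injectivity radius, and put $p_i=\exp_{p_0}v_i$. Let $f$ be the indicator of a union of small balls centered at $p_0,\dots,p_d$, with disjoint closures and distinct radii. By Lemma \ref{le:distance}, the distance to the exterior of these balls is constant on fibers. A submetry preserves the property of being a local maximum of such a function. The positive local maxima are the centers, and their values are distinct, so every $p_i$ is fixed. The rest of the proof of Theorem \ref{th:takens} applies with $z_i=p_i$. Thus a record of whether the state lies in this set determines the whole system, up to unobserved variables.

\subsection{Drums on a Round Sphere}

Ferus, Karcher and M\"unzner \cite{FKM} constructed noncongruent isoparametric families with equal multiplicities, for instance on $S^{15}$. Their defining quartic polynomials $F$ and $F'$ satisfy the same pair of equations on the sphere: $|\nabla F|^2=16(1-F^2)$, and $\Delta F$ is a given affine function of $F$. The Laplacian therefore acts in the same way on polynomials in $F$ and in $F'$, without raising their degree. Hence $F$ and $F'$ have the same delay moments, and the noncongruent drums $\{F>0\}$ and $\{F'>0\}$ give equivalent systems. Theorem \ref{th:torus} does not extend to round spheres.

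\section{Conclusions}

We have shown that the time shifted products used in \cite{WM} to remove noise from the stochastic Koopman operator also determine the geometry behind a signal. Two equivalent systems always share a metric quotient. On flat tori, this led to a complete description of the almost everywhere continuous sceneries that Brownian motion can distinguish. On an unknown manifold, it gave a Takens theorem for reversible diffusions with an explicit open and dense set of observables. Random sampling gave generic uniqueness for every elliptic diffusion.

These are uniqueness and consistency results, and we have not proved a rate of convergence. We have also not shown generic uniqueness for arbitrary drift at a fixed sampling rate, where the Koopman operator is not normal. That problem, and the case of sceneries which are only measurable, remain open.

\end{document}
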